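\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}

\begin{document}

\title{How few integers can survive a sieve?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s suggested that, for a given sum of reciprocals of the sifting primes, the fewest integers up to $x$ survive when one sifts by the largest primes. Hildebrand confirmed this asymptotically when the sum is at most $c\log\log x$. We prove an exact statement, with no upper restriction on the sum. If $x$ is large, $2\le y\le x^{3/10}$ and $\cP$ is a set of primes up to $x$ with
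$$\sum_{p\in\cP}\frac1p\ge \sum_{p\le y}\frac1p,$$
then at least $\Psi(x,y)$ integers up to $x$ have all their prime factors in $\cP$. Equality holds only when $\cP$ is the set of primes up to $y$. We also show that $3/10$ cannot be replaced by any exponent larger than $1/(1+\sqrt e)=0.3775\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

Remove from the integers up to $x$ the multiples of some primes whose reciprocals add up to at most $K$, and let $G(x,K)$ be the least number of integers that can remain. The union bound gives $G(x,K)\ge(1-K)x$, which is empty for $K\ge1$. Classical lower bound sieves do not apply either, since the sifting primes may be as large as $x$. Erd\H{o}s~\cite{Er} proposed that the minimum is attained, or very nearly attained, by sifting out the largest primes. The survivors are then the $y$-smooth numbers for a suitable $y$.

Erd\H{o}s and Ruzsa~\cite{ER} proved that $G(x,K)\gg_K x$. Hildebrand~\cite{H87} settled the asymptotic form of the problem when $K$ is not too large. He showed that, for a small constant $c>0$,
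\begin{equation}\label{eq:hild}
G(x,K)=x\rho(e^K)\left(1+O\left((\log x)^{-c}\right)\right),\qquad 0<K\le c\log\log x,
\end{equation}
where $\rho$ is the Dickman function. Granville and Soundararajan~\cite{GS} found a shorter approach to Hildebrand's lower bound, and determined the cases of equality in the limiting integral equation. Erd\H{o}s allowed arbitrary pairwise coprime moduli, and Tao has extended the asymptotic formula for fixed $K$ to that setting (see~\cite{Bl}). Much larger lower bounds hold if enough large primes are left unsifted, by work of Granville, Koukoulopoulos and Matom\"aki~\cite{GKM} and of Matom\"aki and Shao~\cite{MS}.

These results leave two questions open. Are the largest primes the true minimiser, or merely close to it? And what happens for larger $K$? The range in~\eqref{eq:hild} only reaches smooth numbers with $\log y\gg(\log x)^{1-c}$.

To state our results, let $\cP_y$ be the set of primes up to $y$. For a set of primes $\cP$, let $\langle\cP\rangle$ be the set of positive integers all of whose prime factors lie in $\cP$, and put
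$$\Psi(x;\cP)=\#\{n\le x:\ n\in\langle\cP\rangle\},\qquad H(\cP)=\sum_{p\in\cP}\frac1p .$$
We abbreviate $\Psi(x,y)=\Psi(x;\cP_y)$ and $H(y)=H(\cP_y)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $x_0$ with the following property. If $x\ge x_0$, $2\le y\le x^{3/10}$ and $\cP\subseteq\cP_x$ satisfies $H(\cP)\ge H(y)$, then
$$\Psi(x;\cP)\ge\Psi(x,y),$$
with equality only if $\cP=\cP_y$.
\end{theorem}

In other words, $G(x,K)=\Psi(x,y)$ for $K=\sum_{y<p\le x}1/p$, and the extremal sieve is unique. For other values of $K$ the largest primes leave part of the allowance unspent, and we obtain the following.

\begin{cor}\label{cor:G}
Let $0<K\le H(x)-1/2$ and let $y$ be the least prime with $H(x)-H(y)\le K$. If $x\ge x_0$ and $y\le x^{3/10}$, then
$$G(x,K)=\Psi(x,y)\left(1+O\left(\frac{\log x}{y}\right)\right).$$
Without any upper restriction on $y$, we have $G(x,K)\sim\Psi(x,y)$ as $x\to\infty$ provided $y/\log x\to\infty$. This condition on $y$ cannot be weakened.
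\end{cor}

For fixed $K>\log(10/3)$ this replaces the logarithmic saving in~\eqref{eq:hild} by a power of $x$. Our second theorem shows that the exact statement does need an upper bound for $y$.

\begin{theorem}\label{thm:fail}
Fix $1<u<1+\sqrt e$ and put $y=x^{1/u}$. There is $c>0$ such that for all large $x$ some $\cP\subseteq\cP_x$ satisfies $H(\cP)\ge H(y)$ and
$$\Psi(x;\cP)\le\Psi(x,y)-\frac{cx}{\log x}.$$
\end{theorem}

We do not determine the critical exponent, which lies between $3/10$ and $1/(1+\sqrt e)$.

\subsection{Ideas of the proofs.}
Keeping a prime $p$ adds $1/p$ to $H(\cP)$ and about $\Psi(x/p,y)$ to the count. So one hopes that $\Psi(t,y)/t$ decreases with $t$. As a prime just below $y$ may be exchanged for one just above it, we need this for changes in $t$ of relative size $1/y$. When $t$ is a bounded power of $y$, we deduce it from a theorem of Younis~\cite{Yo}. A stability version of Hildebrand's theorem and a second order expansion then give Theorem~\ref{thm:main} for bounded $\log x/\log y$, with a quantitative surplus (Proposition~\ref{prop:bounded}).

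For smaller $y$ we compare the two counting functions without evaluating them. Define
$$\cC_\cP f(t)=f(t)\log t-\int_1^tf(v)\frac{dv}{v}-\sum_{d\in\langle\cP\rangle}\Lambda(d)f(t/d)$$
for functions $f$ vanishing on $(0,1)$. Summing $\log n=\sum_{d\mid n}\Lambda(d)$ over $n\le t$ in $\langle\cP\rangle$ gives
\begin{equation}\label{eq:cheb}
\cC_\cP\Psi(\,\cdot\,;\cP)=0 .
\end{equation}
Induction with this identity is a method of Hildebrand~\cite{H85,H86}, who also applied it to short intervals. Our main observation is that, up to an error independent of $t$, the function $\Psi(t,y)$ is a subsolution of the equation belonging to any competitor $\cP\subseteq\cP_{y^A}$ (Proposition~\ref{prop:sub}). Since $\Lambda\ge0$, the surplus gained on an initial range then persists for all $t$.

The primes of $\cP$ which are much larger than $y$ are removed one at a time. For those above $\sqrt x$ we distinguish two cases according to the reciprocal sum of the large primes in $\cP$. If it is nearly maximal, positivity gives far more integers than we need. Otherwise we pass to a smaller instance of the problem. Case distinctions of this type appear in~\cite[Section~5]{GS} and~\cite[Section~4]{KK}.

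\section{Preliminaries}

The function $\rho$ equals $1$ on $[0,1]$. For $s>1$ it is strictly decreasing and satisfies
$$s\rho'(s)=-\rho(s-1),\qquad s\rho(s)=\int_{s-1}^s\rho(v)\,dv .$$
We use Mertens' estimates and Dickman's formula $\Psi(y^s,y)\sim\rho(s)y^s$, for bounded $s\ge1$, without further comment. We write $\vartheta(t)=\sum_{p\le t}\log p$.

Of Hildebrand's theorem~\cite[Corollary~1]{H87} we only need the case of fixed $K$.

\begin{lemma}\label{lem:hild}
Fix $K>0$. If $H(\cP_x\setminus\cP)\le K$, then $\Psi(x;\cP)\ge(\rho(e^K)-o(1))x$ as $x\to\infty$, uniformly in $\cP$. In particular $\Psi(x;\cP)\gg_Kx$ for all $x\ge1$.
\end{lemma}

Next come four facts about smooth numbers. Part (i) is due to de Bruijn~\cite{dB} and Saias~\cite{Sa}. Part (ii) is a special case of~\cite[Theorem~1.2]{Yo}, part (iii) is~\cite[Theorem~3]{HT}, and part (iv) comes from~\cite{CEP}.

\begin{lemma}\label{lem:smooth}
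Write $t=y^s$, and fix $U\ge 2$, $17/30<\theta\le1$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For $5/4\le s\le U$ and large $y$,
$$\frac{\Psi(t,y)}{t}=\rho(s)+(\gamma-1)\frac{\rho'(s)}{\log y}+O_U\left(\frac1{(\log y)^2}\right).$$
\item[(ii)] There is a function $f(t,y)$, independent of $h$, such that for $2\le s\le U$, $t^\theta\le h\le t$ and large $y$,
$$\frac{\Psi(t+h,y)-\Psi(t,y)}{h}=f(t,y)+O_{U,\theta}\left(\frac{h}{t\log y}+\frac1{(\log y)^2}\right).$$
\item[(iii)] Define $\alpha=\alpha(t,y)>0$ by $\sum_{p\le y}(\log p)/(p^\alpha-1)=\log t$. For $t\ge y\ge2$ and $1\le\lambda\le y$,
$$\Psi(\lambda t,y)=\lambda^\alpha\Psi(t,y)\left(1+O\left(\frac1s+\frac{\log y}{y}\right)\right).$$
\item[(iv)] As $s\to\infty$ we have $\Psi(t,y)\ge ts^{-(1+o(1))s}$ uniformly in $t$, with equality if $y\ge(\log t)^{1+\varepsilon}$.
\end{enumerate}
\end{lemma}

If $y<(\log t)^{1+\varepsilon}$, then (iv) and monotonicity in $y$ give $\Psi(t,y)\le t^{\varepsilon+o(1)}$. Hence, uniformly for $y\ge2$,
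\begin{equation}\label{eq:upper}
\Psi(t,y)\le t\exp\big(-(1-o(1))\min(s\log s,\log t)\big)\qquad(s\to\infty).
\end{equation}
For very small $y$ we count lattice points in a simplex. If $\cP$ consists of $k$ primes and $x>1$, the usual comparison with volumes gives
\begin{equation}\label{eq:lattice}
V(x;\cP)\le\Psi(x;\cP)\le V(x;\cP)\Big(1+\sum_{p\in\cP}\frac{\log p}{\log x}\Big)^k,\qquad V(x;\cP)=\frac1{k!}\prod_{p\in\cP}\frac{\log x}{\log p}.
\end{equation}

Our last preliminary is a standard type of estimate for sets which contain almost all large primes. Put $\Theta(t)=\prod_{p\le t,\ p\notin\cP}(1-1/p)$.

\begin{lemma}\label{lem:pos}
There is an absolute constant $C_0$ such that if $0<\varepsilon<1/2$, $x$ is large in terms of $\varepsilon$, and
\begin{equation}\label{eq:few}
\sum_{x^\varepsilon<p\le x,\ p\notin\cP}\frac1p\le\varepsilon,
\end{equation}
then $\Psi(x;\cP)\ge(1-C_0\varepsilon)x\Theta(x)$.
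\end{lemma}

\begin{proof}
Let $S(t)$ be the sum of $1/m$ over $m\le t$ in $\langle\cP\rangle$. Every integer is the product of an element of $\langle\cP\rangle$ and an integer with no prime factor in $\cP$, so $S(t)\ge\Theta(t)\log t$. For $t\ge2$ the Euler product gives $S(t)\ll\Theta(t)\log t$, and the upper bound sieve gives $\Psi(t;\cP)\ll t\Theta(t)$. By~\eqref{eq:few} we have $\Theta(t)\ll\Theta(x)$ for $x^\varepsilon\le t\le x$. Now~\eqref{eq:cheb} implies
$$\Psi(x;\cP)\log x\ge\sum_{m\in\langle\cP\rangle}\vartheta(x/m)-\sum_{p\le x,\ p\notin\cP}\Psi(x/p;\cP)\log p .$$
By the prime number theorem, the first sum is at least
$$(1-\varepsilon)xS(x^{1-\varepsilon})\ge(1-2\varepsilon)x\Theta(x)\log x .$$
In the second sum the primes $p>x^{1-\varepsilon}$ contribute $\ll xS(x^\varepsilon)\ll\varepsilon x\Theta(x)\log x$. The other primes contribute
$$\ll x\Theta(x)\sum_{p\le x,\ p\notin\cP}\frac{\log p}{p}\ll\varepsilon x\Theta(x)\log x ,$$
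which proves the lemma.
\end{proof}

\subsection*{Conventions}
In Sections~\ref{sec:mono}--\ref{sec:proof} we take $y\ge5/2$ to be half an odd integer. Then
\begin{equation}\label{eq:sep}
|\log(n/y)|\ge\frac1{4y}\qquad\text{for all integers }n\ge1 .
\end{equation}
We write
$$L=\log y,\qquad u=\frac{\log x}{L},\qquad F(t)=\Psi(t,y),\qquad\varphi(t)=\frac{F(t)}t .$$
Given $\cP$, the removed primes, the added primes and the deficit are
$$\cR=\cP_y\setminus\cP,\qquad\cQ=\cP\setminus\cP_y,\qquad\delta=\max\big(0,H(y)-H(\cP)\big).$$

\section{Monotonicity of the density of smooth numbers}\label{sec:mono}

The aim of this section is Proposition~\ref{prop:sub}. Throughout, $\eta$ is any number in $[1/(4y),1/(2y)]$. Every real number which is at least $1/(4y)$ is a sum of such numbers.

\begin{lemma}\label{lem:short}
Fix $U\ge3$. There is $c=c(U)>0$ such that for large $y$ and $y^{2.32}\le t\le y^U$,
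$$F(te^\eta)-F(t)\le\eta\left(1-\frac cL\right)F(t).$$
Consequently $\varphi(t')\le(t'/t)^{-c/L}\varphi(t)$ whenever $t\ge y^{2.32}$ and $te^{1/(4y)}\le t'\le y^U$.
\end{lemma}

\begin{proof}
Write $t=y^s$ and $\kappa=L^{-1/2}$. By Lemma~\ref{lem:smooth}(i),
$$\frac{F(t+\kappa t)-F(t)}{\kappa t}=\varphi(t)+\frac{1+\kappa}{\kappa}\big(\varphi(t+\kappa t)-\varphi(t)\big)=\varphi(t)+\frac{\rho'(s)}{L}+O(L^{-3/2}).$$
We have $(e^\eta-1)t\ge t/(4y)\ge t^{0.568}$, and $0.568>17/30$. So Lemma~\ref{lem:smooth}(ii) applies both with $h=\kappa t$ and with $h=(e^\eta-1)t$. Comparing the two gives
$$F(te^\eta)-F(t)=\eta t\left(\varphi(t)+\frac{\rho'(s)}L+O(L^{-3/2})\right).$$
The first claim follows since $\rho'(s)\le-\rho(U)/U$ and $\varphi(t)\le1$. It implies $\varphi(te^\eta)\le e^{-c\eta/L}\varphi(t)$, and iterating gives the second.
\end{proof}

We now remove the upper bound on $t$. In order to handle prime powers later, we prove a stronger inequality in which an extra generator $b$ is adjoined to the primes up to $y$. Put
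$$\Delta_b(t)=\sum_{k\ge0}\big(F(te^\eta/b^k)-F(t/b^k)\big).$$

\begin{lemma}\label{lem:all}
Fix $A\ge4$. For large $y$, all real $b\in[\sqrt y,y^A]$ and all $t>0$,
$$\Delta_b(t)\le\eta F(t)+2t\cdot\mathbf 1_{t<y^4}.$$
\end{lemma}

\begin{proof}
The bound $F(v)\le v$ gives $\Delta_b(t)\le2t$, which settles the range $t<y^4$. If $y^4\le t\le y^7$, the terms with $k\ge1$ contribute $O(\eta t/\sqrt y+1)=o(\eta F(t)/L)$. The claim in this range therefore follows from Lemma~\ref{lem:short}.

Now let $t>y^7$ and assume the claim for all arguments up to $t/2$. The quantity $\Delta_b(t)$ counts pairs $(m,k)$ with $m\in\langle\cP_y\rangle$, $k\ge0$ and $t<mb^k\le te^\eta$. Summing $\log m+k\log b$ over these pairs gives
$$\Delta_b(t)\log t\le\sum_{d\in\langle\cP_y\rangle}\Lambda(d)\Delta_b(t/d)+\log b\sum_{j\ge1}\Delta_b(t/b^j).$$
Insert the induction hypothesis. The extra terms from arguments below $y^4$ form one geometric series for each $p\le y$ and one for $b$, with total $O(y^5)$. By~\eqref{eq:cheb} we obtain
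$$\Delta_b(t)\log t\le\eta F(t)\log t-\eta I+O(y^5),\qquad I=\sum_{j\ge1}\int_{t/b^j}^{t/b^{j-1}}\big(F(v)-F(t/b^j)\big)\frac{dv}v .$$
All the integrands are nonnegative. Choose $j$ so that $w=t/b^{j-1}$ lies in $(y^7,by^7]$. For $w/e\le v\le w$ we have $F(v)\gg_Aw$, while $F(w/b)\le w/\sqrt y$. Thus $\eta I\gg_Ay^6$, which absorbs the error term and completes the induction.
\end{proof}

Keeping only the term $k=0$ and iterating, we find that
\begin{equation}\label{eq:mono}
F(\lambda t)\le\lambda F(t)+\lambda t\cdot\mathbf 1_{t<y^4}\qquad(t>0,\ \lambda=1\text{ or }\lambda\ge2).
\end{equation}

\begin{prop}\label{prop:sub}
Fix $A\ge4$. There is an absolute constant $C_1$ such that for large $y$, all $\cP\subseteq\cP_{y^A}$ and all $t=y^s$ with $s\ge6$,
$$\cC_\cP F(t)\le C_1\delta s^3LF(t)+y^{A+8}.$$
\end{prop}

\begin{proof}
Put $Z_b=b\sum_{k\ge1}F(t/b^k)$. Since $\cC_{\cP_y}F=0$, we have
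\begin{equation}\label{eq:CF}
\cC_\cP F(t)=\sum_{p\in\cR}\frac{Z_p\log p}{p}-\sum_{q\in\cQ}\frac{Z_q\log q}{q}.
\end{equation}
Suppose that $\sqrt y\le b<b'=be^\eta\le y^A$. Telescoping and Lemma~\ref{lem:all} give
$$\frac{Z_b}b-\frac{Z_{b'}}{b'}=\sum_{j\ge1}\Delta_b\big(t/(b')^j\big)\le\eta\frac{Z_{b'}}{b'}+4y^4 .$$
As $1+\eta\le e^\eta$, it follows that $Z_b\le Z_{b'}+4y^{A+4}$. After at most $4AyL$ such steps we reach
\begin{equation}\label{eq:Z}
Z_b\le Z_{b''}+y^{A+6}\qquad\big(b\ge\sqrt y,\quad be^{1/(4y)}\le b''\le y^A\big).
\end{equation}
In view of~\eqref{eq:sep}, this shows that
\begin{equation}\label{eq:Zpq}
Z_q\log q\ge LZ_y-y^{A+7},\qquad Z_p\log p\le LZ_y+y^{A+7}
\end{equation}
for $q\in\cQ$ and for $p\in\cR$ with $p\ge\sqrt y$.

If $p<\sqrt y$, let $b=p^m$ be the largest power of $p$ below $y$, so that $b>\sqrt y$. By~\eqref{eq:mono},
$$Z_p=p\sum_{j=1}^m\sum_{i\ge1}F\Big(\frac b{p^j}\cdot\frac t{b^i}\Big)\le p\sum_{j=1}^m\frac{b}{p^j}\Big(\frac{Z_b}b+2y^4\Big)\le2Z_b+4y^5 .$$
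Since $\log p\le L/2$ and $Z_b\le Z_y+y^{A+6}$ by~\eqref{eq:Z}, the bound~\eqref{eq:Zpq} holds for these $p$ too. Now $H(\cR)-H(\cQ)\le\delta$, so~\eqref{eq:CF} yields
$$\cC_\cP F(t)\le\delta LZ_y+y^{A+8}.$$

It remains to bound $Z_y$. For $y^5\le v\le t$, the identity~\eqref{eq:cheb} and~\eqref{eq:mono} give
$$\varphi(v)\log v\ge\sum_{2\sqrt y<p\le y}\frac{\log p}p\varphi(v/p)\gg L\varphi(v/\sqrt y).$$
Applying this with $v=t$ and $v=t/\sqrt y$ shows that $\varphi(t/y)\ll s^2\varphi(t)$. The sum defining $Z_y$ has at most $s$ nonzero terms, and so $Z_y\le st\varphi(t/y)\ll s^3F(t)$.
\end{proof}

\section{The range of bounded $u$}\label{sec:bounded}

We first show that a set which is asymptotically extremal must be close to $\cP_y$. This is an arithmetic counterpart of the equality case in~\cite[Theorem~5]{GS}. We derive it directly from Lemma~\ref{lem:hild}.

\begin{lemma}\label{lem:stab}
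Fix $U\ge3$. Consider a sequence of triples $(x,y,\cP)$ with $y\to\infty$, $y^3\le x\le y^U$ and $\cP\subseteq\cP_x$. If $\delta\to0$ and $\Psi(x;\cP)\le\Psi(x,y)+o(x)$, then $H(\cR\cup\cQ)\to0$.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. Assume that $\log x/\log y$ converges, and in this proof denote its limit by $u\ge3$. The increasing functions $s\mapsto H(\cP_{x^s}\setminus\cP)$ on $(0,1]$ are at most $\log u+o(1)$, and they increase by at most $\log(s'/s)+o(1)$ between $s$ and $s'$. We may therefore assume that they converge to $\log E(s)$, where $E$ is nondecreasing and locally Lipschitz, with
$$\xi(s):=sE'(s)/E(s)\in[0,1]$$
almost everywhere. Extend $E$ continuously to $s=0$, and put
$$Y(s)=s/E(s),\qquad r(s)=\rho(E(s)).$$
Then $Y$ is nondecreasing, and $H(\cP\cap(x^s,x^{s'}])\to\log(Y(s')/Y(s))$. By Lemma~\ref{lem:hild},
\begin{equation}\label{eq:r}
\Psi(t;\cP)\ge(r(s)-o(1))t\qquad(t\le x^s,\ t\to\infty).
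\end{equation}
Taking $t=x$ gives $\rho(E(1))\le\rho(u)$. As $E(1)\le u$, we have $E(1)=u$.

Let $J$ be the least $s$ with $Y(s)=1/u$. Then $J\ge1/u$, and on $[J,1]$ we have $E(s)=us$ and $\xi=1$. If $J=1/u$, then $H(\cQ)\to0$ and $H(\cR)\le H(\cQ)+\delta\to0$, as required. We assume that $J>1/u$ and seek a contradiction. Put $v=1-J$ and $a=E(v)$.

Given $0<s<J$, choose $s'\in(s,J)$ with $\tau=\log(Y(s')/Y(s))>0$, and let $\cB=\cP\cap(x^s,x^{s'}]$. By inclusion--exclusion,
$$\Psi(x;\cP)\ge\Psi(x;\cP\setminus\cB)+\sum_{q\in\cB}\Psi(x/q;\cP)-xH(\cB)^2 .$$
Lemma~\ref{lem:hild} and~\eqref{eq:r} turn this into
$$\rho(u)\ge\rho(ue^\tau)+\tau r(1-s)-\tau^2 .$$
Divide by $\tau$ and let $s\to J$, so that $\tau\to0$. We get $\rho(u-1)\ge\rho(a)$, that is,
$$a\ge u-1\ge2 .$$
It follows that $v<J$, since otherwise $a=uv=u-uJ<u-1$.

Next we use the inequality $\Psi(x;\cP)\log x\ge\sum_{p\in\cP}\Psi(x/p;\cP)\log p$. Together with~\eqref{eq:r}, it gives in the limit
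$$\rho(u)\ge\int_0^J(1-\xi(s))r(1-s)\,ds\ge\int_v^1r(s)\,ds-\rho(a)\int_0^J\xi(s)\,ds .$$
On $[v,1]$ we have $-sr'(s)=\xi(s)\rho(E(s)-1)$, so integration by parts yields
$$\int_v^1r(s)\,ds=\rho(u)-v\rho(a)+\int_v^1\xi(s)\rho(E(s)-1)\,ds .$$
Put $\psi(z)=\rho(z-1)-\rho(a)$. Using $v=\int_J^1\xi(s)\,ds$ and $\xi\,ds=Y\,dE$, we deduce that
\begin{equation}\label{eq:key}
\int_v^1\psi(E(s))Y(s)\,dE(s)\le\rho(a)\int_0^vY(s)\,dE(s)\le\frac va(a-1)\rho(a)=\frac va\int_a^{a+1}\psi(z)\,dz .
\end{equation}
Note that $\psi$ is positive and decreasing on $[a,a+1)$, and that $u\le a+1$.

Suppose that $v>0$, and let $b=E(J)=u-uv$, so that $a\le b<u$. We have $Y\ge v/a$ on $[v,J]$ and $Y=1/u=v/(u-b)$ on $[J,1]$. So the left side of~\eqref{eq:key} is at least
$$\frac va\int_a^b\psi+\frac v{u-b}\int_b^u\psi\ \ge\ \frac va\int_a^b\psi+\frac{v}{a+1-b}\int_b^{a+1}\psi\ >\ \frac va\int_a^{a+1}\psi ,$$
because $a+1-b\le1<a$. This contradicts~\eqref{eq:key}.

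Suppose finally that $v=0$. Then~\eqref{eq:key} forces $E$ to be constant, so~\eqref{eq:few} eventually holds for each fixed $\varepsilon$. As $\sum_p(-\log(1-1/p)-1/p)\le1/2$, Lemma~\ref{lem:pos} gives $\rho(u)\ge e^{-1/2}/u$. But $u\rho(u)\le\rho(2)<1/3$, and we again have a contradiction.
\end{proof}

We measure the distance between $\cP$ and $\cP_y$ by
$$W=\sum_{p\in\cR\cup\cQ}\frac{w(p)}p,\qquad w(p)=\min\left(1,\frac{|\log(p/y)|}{L}\right).$$

\begin{prop}\label{prop:bounded}
Fix $U\ge4$. There are $c,C>0$, depending only on $U$, such that for large $y$, all $x$ with $y^{10/3}/2\le x\le y^U$ and all $\cP\subseteq\cP_x$,
$$\Psi(x;\cP)-\Psi(x,y)\ge(cW-C\delta)x .$$
\end{prop}

\begin{proof}
Constants in this proof may depend on $U$. Put $\mu=H(\cR\cup\cQ)$ and $\sigma=H(\cQ)-H(\cR)$, so that $\delta=\max(0,-\sigma)$. Let $\mu_0$ be a small positive constant.

Suppose first that $\mu>\mu_0$. By Lemma~\ref{lem:stab} there is $\varepsilon_0>0$ such that, for large $y$, either $\delta>\varepsilon_0$ or $\Psi(x;\cP)-\Psi(x,y)>\varepsilon_0x$. Moreover $W\le2H(\cQ)+\delta\ll1+\delta$ and $\Psi(x;\cP)-\Psi(x,y)\ge-x$. The claim follows in both cases if $c$ is small and $C$ is large.

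From now on $\mu\le\mu_0$. Let $\epsilon_p=1$ on $\cQ$ and $\epsilon_p=-1$ on $\cR$, and let $p,p'$ run over $\cR\cup\cQ$. Define $\beta(d)$ by $\sum_d\beta(d)d^{-s}=\prod_p(1-p^{-s})^{-\epsilon_p}$. Then $|\beta(d)|\le1$ and $\Psi(x;\cP)=\sum_d\beta(d)F(x/d)$. Sorting by the number of prime factors of $d$ gives
\begin{equation}\label{eq:expand}
\frac{\Psi(x;\cP)-\Psi(x,y)}x=B_1+B_2+O(\mu^3),
\end{equation}
where
$$B_1=\sum_p\frac{\epsilon_p}p\varphi\Big(\frac xp\Big),\qquad B_2=\frac12\sum_{p,p'}\frac{\epsilon_p\epsilon_{p'}}{pp'}\varphi\Big(\frac x{pp'}\Big)+\frac12\sum_p\frac{\epsilon_p}{p^2}\varphi\Big(\frac x{p^2}\Big).$$

Let $g=\varphi(x/y)=\rho(u-1)+o(1)$, so that $1\ll g<1/3$. We claim that, for some $c_1>0$,
$$\epsilon_p\big(\varphi(x/p)-g\big)\ge c_1w(p).$$
For $p\in\cR$, and for $p\in\cQ$ with $w(p)\le1/100$, both $x/p$ and $x/y$ are at least $y^{2.32}$. The claim then follows from Lemma~\ref{lem:short} and~\eqref{eq:sep}. For the other $p\in\cQ$, either $1\le x/p\le y$ and $\varphi(x/p)\ge1/2$, or $x/p>y$ and $\varphi(x/p)\ge\rho(u-1.01)-o(1)$. This proves the claim, and hence
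\begin{equation}\label{eq:B1}
B_1\ge g\sigma+c_1W .
\end{equation}

To treat $B_2$ we use
$$\varphi\Big(\frac{x}{pp'}\Big)=\varphi\Big(\frac{x}{y^2}\Big)+O\big(w(p)+w(p')+L^{-2}\big).$$
This follows from Lemma~\ref{lem:smooth}(i) if $w(p),w(p')\le1/100$, and is trivial otherwise. By considering $p<\sqrt y$ and $p\ge\sqrt y$ separately, and using $1/p\le\mu$, we also have
$$\Big|\frac1p-\frac1y\Big|\ll\Big(\mu+\frac L{\sqrt y}\Big)w(p).$$
Thus $\sum_p\epsilon_p/p^2=\sigma/y+O((\mu+L/\sqrt y)W)$, and
\begin{equation}\label{eq:B2}
B_2\ll\sigma^2+\frac{|\sigma|}y+\Big(\mu+\frac L{\sqrt y}\Big)W+\frac{\mu^2}{L^2}.
\end{equation}

It remains to compare $\mu$ with $W$. For $0<\tau\le L/2$, the primes with $|\log(p/y)|\le\tau$ have reciprocal sum $O(\tau)$, by~\eqref{eq:sep} and counting integers. If $\tau\ge y^{-1/2}$, the Brun--Titchmarsh inequality improves this to $O(\tau/L)$. Whenever this reciprocal sum is at most $\mu/2$, we have $W\ge\mu\tau/(2L)$. Taking $\tau$ to be a small multiple of $\mu$ gives $W\gg\mu^2/L$. If $\mu\ge y^{-1/3}$, taking $\tau$ to be a small multiple of $\mu L$ gives $W\gg\mu^2$. Therefore
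$$\mu^3+\frac{\mu^2}{L^2}\ll\Big(\mu+\frac1L\Big)W .$$
By~\eqref{eq:B1} and~\eqref{eq:B2}, the right side of~\eqref{eq:expand} is now at least
$$g\sigma+c_1W-O\Big(\Big(\mu+\frac1L\Big)(W+|\sigma|)\Big)\ge\frac{c_1}2W-2\delta,$$
provided $\mu_0$ is small and $y$ is large.
\end{proof}

\section{Sets without very large primes}\label{sec:near}

In this section and the next we put
$$z=\max(y,u)^{150}.$$

\begin{prop}\label{prop:near}
If $u$ exceeds an absolute constant and $\cP\subseteq\cP_z$ is different from $\cP_y$, then
$$\Psi(x;\cP)>(1-u^5\delta)\Psi(x,y).$$
\end{prop}

\begin{proof}
We may assume that $\delta\le u^{-5}$.

\smallskip
\noindent\emph{Case 1: $y\ge u^{1/10}$.} Here $y$ is large and $\cP\subseteq\cP_{y^A}$ with $A=1500$. Put
$$T=3A+20,\qquad\kappa=\frac{8C_1u^3\delta}L,\qquad F_\kappa(t)=t^{-\kappa}F(t),\qquad D(t)=\Psi(t;\cP)-F_\kappa(t).$$
We may assume that $u>T$. It suffices to prove that $D(x)>0$, since $x^{-\kappa}\ge1-8C_1u^4\delta\ge1-u^5\delta$.

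Trivially $D(t)\ge-t$ for all $t>0$. Let $c,C$ be the constants of Proposition~\ref{prop:bounded} for $U=T$. For $y^A\le t\le y^T$ we have $F(t)\gg t$. Also $\kappa L\le1$ and $u$ is large, so
$$F(t)-F_\kappa(t)\ge(1-e^{-\kappa L})F(t)\ge C\delta t .$$
Since $\cP\ne\cP_y$, we have $W\ge1/(4Ly^{A+1})$ by~\eqref{eq:sep}. Proposition~\ref{prop:bounded} therefore gives
\begin{equation}\label{eq:surplus}
D(t)\ge ty^{-A-2}\qquad(y^A\le t\le y^T).
\end{equation}

Now let $y^T<t\le x$. From $d^\kappa\ge1+\kappa\log d$ we get
$$\cC_\cP F_\kappa(t)\le t^{-\kappa}\Big(\cC_\cP F(t)-\kappa\sum_{p\in\cP}(\log p)^2F(t/p)\Big).$$
The primes of $\cP$ above $\sqrt y$ have reciprocal sum at least $H(y)-H(\sqrt y)-\delta\ge1/2$, and $F(t/p)\ge F(t)/p$ by~\eqref{eq:mono}. So the last sum is at least $L^2F(t)/8$. By Proposition~\ref{prop:sub} and the choice of $\kappa$,
\begin{equation}\label{eq:subsol}
\cC_\cP F_\kappa(t)\le y^{A+8}\qquad(y^T<t\le x).
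\end{equation}

Suppose that $D(x)\le0$. As $D$ is nondecreasing on each interval $[n,n+1)$ with $n$ an integer, there is a least $t\in[y^A,x]$ with $D(t)\le0$. By~\eqref{eq:surplus} we have $t>y^T$. The identity~\eqref{eq:cheb} gives
$$D(t)\log t=\int_1^tD(v)\frac{dv}v+\sum_{d\in\langle\cP\rangle}\Lambda(d)D(t/d)-\cC_\cP F_\kappa(t).$$
The integral is at least $\frac12y^{T-A-2}-y^A$. In the sum, only the terms with $t/d<y^A$ can be negative, and they contribute at least $-2y^A\vartheta(y^A)\ge-4y^{2A}$. Since $T-A-2=2A+18$, these bounds and~\eqref{eq:subsol} show that $D(t)>0$. This is a contradiction.

\smallskip
\noindent\emph{Case 2: $y<u^{1/10}$.} By~\eqref{eq:lattice},
\begin{equation}\label{eq:2V}
\Psi(x,y)\le2V(x;\cP_y).
\end{equation}
If $|\cQ|\le|\cR|$, then $\cR$ is nonempty and $\delta\ge1/(y-\frac12)-1/(y+\frac12)>u^{-5}$. Hence $|\cQ|>|\cR|$. Choose $\cQ'\subseteq\cQ$ with $|\cQ'|=\min(|\cQ|,2|\cR|+1)$, and write $|\cQ'|=|\cR|+j$ with $j\ge1$. Match each $p\in\cR$ with its own prime $q_p\in\cQ'$. We claim that
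$$\sum_{p\in\cR}\Big(1-\frac p{q_p}\Big)\le2j .$$
This is trivial if $j=|\cR|+1$. Otherwise $\cQ'=\cQ$, and the sum is at most $y\sum_p(1/p-1/q_p)\le y(j/y+\delta)\le2j$.

Put $M=300\log u$. Then
$$\frac{\log q_p}{\log p}\le M^{2(1-p/q_p)}.$$
Indeed, the left side is always at most $M$, and it is at most $1+4(1-p/q_p)$ when $q_p\le2p$. So replacing each $p\in\cR$ by $q_p$ divides $V(x;\cP_y)$ by at most $M^{4j}$. Adjoining any one of the $j$ unmatched primes multiplies $V$ by at least $(\log x)/(3y\log z)\ge\sqrt u$. By~\eqref{eq:lattice} and~\eqref{eq:2V},
$$\Psi(x;\cP)\ge V\big(x;(\cP_y\setminus\cR)\cup\cQ'\big)\ge\big(\sqrt u/M^4\big)^jV(x;\cP_y)>\Psi(x,y),$$
which completes the proof.
\end{proof}

The next lemma explains the choice of $z$. A prime above $z$ is worth more than the loss which Proposition~\ref{prop:near} allows for its removal.

\begin{lemma}\label{lem:far}
If $u$ exceeds an absolute constant and $z<q\le\sqrt x$, then $q\Psi(x/q,y)\ge u^7\Psi(x,y)$.
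\end{lemma}

\begin{proof}
If $y<u^{1/10}$, then~\eqref{eq:lattice} and~\eqref{eq:2V} give
$$\Psi(x/q,y)\ge\frac12\Big(1-\frac{\log q}{\log x}\Big)^{\pi(y)}\Psi(x,y)\ge\frac{\Psi(x,y)}{2\sqrt q},$$
which suffices.

Let $y\ge u^{1/10}$, $\sqrt x\le t\le x$ and $\alpha=\alpha(t,y)$. We claim that $y^{1-\alpha}\ge u^{1/20}$. This is clear if $\alpha\le1/2$. Otherwise the equation defining $\alpha$ gives $uL\ll\max(1,y^{1-\alpha})L$, so that $y^{1-\alpha}\gg u$. By Lemma~\ref{lem:smooth}(iii), $\varphi(t)\ge\frac12\lambda^{1-\alpha}\varphi(\lambda t)$ for $1\le\lambda\le y$. We pass from $x/q$ to $x$ by at least $150$ steps with $\lambda=y$ and one step with $1\le\lambda<y$. Hence
$$\varphi(x/q)\ge\tfrac12\big(\tfrac12u^{1/20}\big)^{150}\varphi(x)\ge u^7\varphi(x),$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $0<c\le1$, consider the inequality
\begin{equation}\label{eq:ind}
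\Psi(x;\cP)\ge c(1-u^5\delta)\Psi(x,y)
\end{equation}
for triples $(x,y,\cP)$ with $y\le x$ and $\cP\subseteq\cP_x$. We first prove it for all triples with a small constant $c$, and then deduce it with $c=1$ for large $u$. Both steps use the following lemma, in which the threshold for $u$ does not depend on $c$.

\begin{lemma}\label{lem:step}
Let $u$ exceed an absolute constant and let $0<c\le1$. Suppose that $\cP\subseteq\cP_x$ has $\delta\le u^{-5}$ and largest element $q>z$. Assume that~\eqref{eq:ind} holds for all triples $(x',y',\cP')$ with $x'\le x/2$. Then either $\Psi(x;\cP)>\Psi(x,y)$, or
\begin{equation}\label{eq:gain}
\Psi(x/q;\cP)\ge\frac{cu^6}q\Psi(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Put $t=x/q$. If $q\le\sqrt x$, then $\cP\subseteq\cP_t$ and $1\le(\log t)/L\le u-1$. So~\eqref{eq:ind} for $(t,y,\cP)$ gives
$$\Psi(t;\cP)\ge c\big(1-(1-1/u)^5\big)\Psi(t,y)\ge\frac cu\Psi(t,y),$$
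and~\eqref{eq:gain} follows from Lemma~\ref{lem:far}.

Now let $q>\sqrt x$. Fix an absolute $\varepsilon\in(0,1/10)$ with $C_0\varepsilon\le1/2$, and put $m=\min(u\log u,\log x)$. Then $m\ge u\log2$, and~\eqref{eq:upper} gives
\begin{equation}\label{eq:m}
u^6\Psi(x,y)\le xe^{-(1-\varepsilon/4)m}.
\end{equation}
If~\eqref{eq:few} holds, then Lemma~\ref{lem:pos} shows that $\Psi(x;\cP)\gg xe^{H(\cP)-H(x)}\gg x/u$. Hence $\Psi(x;\cP)>\Psi(x,y)$.

Suppose that~\eqref{eq:few} fails. We claim that
\begin{equation}\label{eq:missing}
\sum_{t<p\le x,\ p\notin\cP}\frac1p>\varepsilon .
\end{equation}
This is immediate if $t\le x^\varepsilon$. If $t>x^\varepsilon$, then $\cP$ contains no prime of $(x^{1-\varepsilon},x]$, and these primes alone give~\eqref{eq:missing}. By~\eqref{eq:m}, it is enough to prove that
\begin{equation}\label{eq:goal}
\Psi(t;\cP)\ge cte^{-(1-\varepsilon/4)m}.
\end{equation}
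If $\log t\le m/2$, this follows from $\Psi(t;\cP)\ge1$. Otherwise $m=u\log u$, because $t<\sqrt x$. Put $u_1=e^{-\varepsilon/2}u$ and $y_1=t^{1/u_1}$, so that $\sqrt u<y_1\le y$. By~\eqref{eq:missing} and Mertens' estimate, as $u\to\infty$,
$$H(\cP_t\setminus\cP)\le\log u-\varepsilon+o(1),\qquad H(t)-H(y_1)=\log u-\varepsilon/2+o(1).$$
Therefore $H(\cP\cap\cP_t)\ge H(y_1)$. We apply~\eqref{eq:ind} to the triple $(t,\lfloor y_1\rfloor+\frac12,\cP\cap\cP_t)$, whose deficit is zero, and then Lemma~\ref{lem:smooth}(iv). This gives
$$\Psi(t;\cP)\ge c\Psi(t,y_1)\ge ctu_1^{-(1+o(1))u_1}.$$
Since $e^{-\varepsilon/2}<1-\varepsilon/4$, we obtain~\eqref{eq:goal}.
\end{proof}

Let $U_0$ be an absolute constant such that Proposition~\ref{prop:near} and Lemma~\ref{lem:step} apply for $u\ge U_0$. For $1\le u\le U_0$, the inequality~\eqref{eq:ind} is trivial unless $\delta<1$. In that case $H(\cP_x\setminus\cP)\le\log U_0+O(1)$. So Lemma~\ref{lem:hild} provides an absolute $c_0\in(0,1]$ for which~\eqref{eq:ind} holds with $c=c_0$ whenever $u\le U_0$.

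We extend this to all triples by induction on $\lfloor\log x/\log2\rfloor$ and, for given $x$ and $y$, on $|\cP|$. We may assume that $u>U_0$ and $\delta\le u^{-5}$. If $\cP\subseteq\cP_z$, then either $\cP=\cP_y$ or Proposition~\ref{prop:near} applies. Otherwise let $q>z$ be the largest element of $\cP$. By Lemma~\ref{lem:step} we may assume that~\eqref{eq:gain} holds with $c=c_0$. We have
\begin{equation}\label{eq:buch}
\Psi(x;\cP)=\Psi(x;\cP\setminus\{q\})+\Psi(x/q;\cP),
\end{equation}
and $\cP\setminus\{q\}$ has deficit at most $\delta+1/q$. Thus
$$\Psi(x;\cP)\ge c_0\Big(1-u^5\delta-\frac{u^5}q+\frac{u^6}q\Big)\Psi(x,y)\ge c_0(1-u^5\delta)\Psi(x,y).$$
This closes the induction, so~\eqref{eq:ind} holds with $c=c_0$ for every triple.

Next fix $x$ and $y$ with $u\ge U_1=\max(4,U_0,2/c_0)$. We show by induction on $|\cP|$ that
\begin{equation}\label{eq:final}
\Psi(x;\cP)\ge(1-u^5\delta)\Psi(x,y),\quad\text{with strict inequality if }\cP\ne\cP_y .
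\end{equation}
As before, Proposition~\ref{prop:near} and Lemma~\ref{lem:step} leave only the case where the largest element $q$ of $\cP$ satisfies~\eqref{eq:gain} with $c=c_0$. Now $c_0u^6\ge2u^5$, so~\eqref{eq:buch} and the induction hypothesis give
$$\Psi(x;\cP)\ge\Big(1-u^5\delta-\frac{u^5}q+\frac{2u^5}q\Big)\Psi(x,y)>(1-u^5\delta)\Psi(x,y).$$

Finally, let $x,y,\cP$ be as in Theorem~\ref{thm:main}. Replacing $y$ by $\lfloor y\rfloor+\frac12$ does not change $\cP_y$, and we have $\delta=0$. If $u\ge U_1$, the theorem is~\eqref{eq:final}. If $u<U_1$, then $y>x_0^{1/U_1}$ is large and $x\ge(y-\frac12)^{10/3}\ge y^{10/3}/2$. The theorem then follows from Proposition~\ref{prop:bounded} with $U=U_1$, since $W>0$ unless $\cP=\cP_y$. \qed

\medskip
\noindent{\it Deduction of Corollary~\ref{cor:G} from Theorem~\ref{thm:main}.}
Here $y$ is a prime, and sifting by the primes in $(y,x]$ shows that $G(x,K)\le\Psi(x,y)$. We may assume that $y\ge3$. Let $y^-$ be the preceding prime. The unsifted primes up to $x$ have reciprocal sum at least $H(x)-K>H(y^-)$. So for $y\le x^{3/10}$, Theorem~\ref{thm:main} gives
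$$G(x,K)\ge\Psi(x,y^-)=\Psi(x,y)-\Psi(x/y,y).$$
By~\eqref{eq:cheb} we have $\vartheta(y)\Psi(x/y,y)\le\Psi(x,y)\log x$, and the first assertion follows. If $y>x^{3/10}$, then $K=\log(\log x/\log y)+o(1)$ is bounded, and $G(x,K)\sim\Psi(x,y)$ by Lemma~\ref{lem:hild}.

For the last assertion, let $3\le y\le C\log x$ be prime, let $q$ be the largest prime up to $x$, and take $K=H(x)-H(y^-)-1/q$. Then $G(x,K)\le\Psi(x,y^-)+1$. Put $\alpha=\alpha(x/y,y)$. If $y^\alpha\ge4$, splitting the sum defining $\alpha$ at $\sqrt y$ gives $\log x\ll\sqrt y\log y+y^{1-\alpha/2}$. Hence $y^\alpha\ll_C1$ in all cases, and Lemma~\ref{lem:smooth}(iii) yields $\Psi(x/y,y)\gg_C\Psi(x,y)$. So $G(x,K)/\Psi(x,y)$ stays bounded away from $1$ as $x\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:fail}}

A prime just above $x/2$ has reciprocal close to $2/x$ but only one multiple up to $x$, so it is wasteful to sift by it. Since $u-1<\sqrt e$ and $\rho(\sqrt e)=1/2$, we may fix $\lambda$ with $1/2<\lambda<\rho(u-1)$. Let $\cQ$ be the set of primes in $(x/2,\lambda x]$. Then $H(\cQ)\asymp1/\log x$ and $|\cQ|\le\lambda xH(\cQ)$.

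Let $y'$ be the least prime with $H(y)-H(y')\le H(\cQ)$. Then $y'\asymp y$ and $H(y)-H(y')\sim H(\cQ)$. The set $\cP=\cP_{y'}\cup\cQ$ satisfies $H(\cP)\ge H(y)$ and $\Psi(x;\cP)=\Psi(x,y')+|\cQ|$. On the other hand, sorting integers by their largest prime factor gives
$$\Psi(x,y)-\Psi(x,y')=\sum_{y'<p\le y}\Psi(x/p,p)=(\rho(u-1)+o(1))xH(\cQ).$$
Therefore
$$\Psi(x,y)-\Psi(x;\cP)\ge(\rho(u-1)-\lambda+o(1))xH(\cQ)\gg\frac x{\log x},$$
which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{Bl} T. F. Bloom, \emph{Erd\H{o}s Problem \#783}, www.erdosproblems.com/783.

\bibitem{dB} N. G. de Bruijn, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, Indag. Math. \textbf{13} (1951), 50--60.

\bibitem{CEP} E. R. Canfield, P. Erd\H{o}s and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

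\bibitem{Er} P. Erd\H{o}s, \emph{Problems and results on combinatorial number theory}, in: A Survey of Combinatorial Theory, North-Holland, Amsterdam, 1973, 117--138.

\bibitem{ER} P. Erd\H{o}s and I. Z. Ruzsa, \emph{On the small sieve. I. Sifting by primes}, J. Number Theory \textbf{12} (1980), 385--394.

\bibitem{GKM} A. Granville, D. Koukoulopoulos and K. Matom\"aki, \emph{When the sieve works}, Duke Math. J. \textbf{164} (2015), 1935--1969.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The number of unsieved integers up to $x$}, Acta Arith. \textbf{115} (2004), 305--328.

\bibitem{H85} A. Hildebrand, \emph{Integers free of large prime divisors in short intervals}, Quart. J. Math. Oxford \textbf{36} (1985), 57--69.

\bibitem{H86} A. Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.

\bibitem{H87} A. Hildebrand, \emph{Quantitative mean value theorems for nonnegative multiplicative functions II}, Acta Arith. \textbf{48} (1987), 209--260.

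\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

\bibitem{KK} B. Kerr and O. Klurman, \emph{How negative can $\sum_{n\le x}f(n)/n$ be?}, arXiv preprint, 2022.

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{When the sieve works II}, J. Reine Angew. Math. \textbf{763} (2020), 1--24.

\bibitem{Sa} \'E. Saias, \emph{Sur le nombre des entiers sans grand facteur premier}, J. Number Theory \textbf{32} (1989), 78--99.

\bibitem{Yo} K. Younis, \emph{Asymptotics for smooth numbers in short intervals}, arXiv:2409.05761.

\end{thebibliography}

\end{document}
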